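\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[a4paper,centering,top=25mm,bottom=25mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\overline{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short proof of transversality]{A short proof of transversality for hyperbolic and parabolic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levin, Shen and van Strien proved that, in a family of locally defined holomorphic maps with the lifting property, a hyperbolic attracting or non-degenerate parabolic cycle either unfolds transversally or persists with constant multiplier. We give a short proof which covers both kinds of cycle at once. We correct the family so that the cycle persists, and then average a single Taylor coefficient of the lifts of the resulting holomorphic motion. The lifting property is needed only on the closure of the marked orbit. We also show that for a hyperbolic attracting cycle the persistent alternative never occurs.
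\end{abstract}

\maketitle

\section{Introduction}

Suppose that one map in a holomorphic family has an attracting or a parabolic cycle. Does the multiplier move with non-zero speed as the parameter varies? If the multiplier is $1$, is the bifurcation a generic saddle-node? Levin, Shen and van Strien \cite{LSvS} showed that under a compactness assumption, the \emph{lifting property}, the answer is positive unless the cycle survives with the same multiplier for all nearby parameters. Their theorem applies to maps defined only on a subset of the plane, for instance polynomial-like maps and maps with flat critical points. The purpose of this paper is to give a short proof of it.

For quadratic polynomials these transversality properties are due to Douady and Hubbard \cite{DH}. Levin \cite{Le} and Epstein \cite{Ep} extended them to spaces of polynomials and rational maps, by methods which use that the maps are globally defined. The local approach through lifts of holomorphic motions was introduced for finite marked orbits in \cite{LSvS1,LSvS2}, and has its roots in the work of Milnor and Thurston \cite{MT} and Tsujii \cite{Ts}. Chen, Jiang and Keen \cite{CJK} have applied it to virtual cycles of meromorphic maps, where the marked set is again finite.

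For an infinite marked orbit, the only proof we know is the one in \cite{LSvS}. Assuming that transversality fails, it first builds a motion which is invariant under lifting to first order. This uses Koenigs coordinates in the attracting case, and a $C^1$ extension of a vector field and the Measurable Riemann Mapping Theorem in the parabolic case. The order of invariance is then raised inductively by averaging lifts. The averages have to be injective, which requires motions that are conformal on a piece of the basin and, in the parabolic case, a distortion estimate for quasiconformal maps near cusps. Finally, persistence is deduced from invariance to all orders, with the help of the Weierstrass Preparation Theorem.

Here we go in the opposite direction. We \emph{force} the cycle to persist, by subtracting from the family a term $s(\lambda)\psi(z)$ with $\psi$ a polynomial. The marked orbit of the corrected family is a holomorphic motion. If $s\equiv0$, the original cycle persists. Otherwise we lift this motion by the original family and look only at the Taylor coefficient whose order is the order of vanishing of $s$. This coefficient obeys a linear recursion, and averaging the recursion once gives transversality. No averaged map needs to be injective, there is no induction on the order of invariance, and no quasiconformal map is constructed. The tools are the Implicit Function Theorem and the inequalities of Cauchy and Harnack. S\l odkowski's theorem is quoted once, only to check that the hypothesis of \cite{LSvS} implies ours.

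Several ingredients are borrowed. The linear recursion is an inhomogeneous version of the transfer operator of \cite{LSvS1,LSvS2}, and the idea of averaging over successive lifts comes from the same papers. Playing the lowest non-trivial Taylor coefficient against boundedness of iterates is the argument of H.~Cartan's uniqueness theorem \cite{Ca}. The summation in \S\ref{sec:C} is a linear counterpart of the estimate that ends \cite[\S6]{LSvS}. Lemma~\ref{lem:regular} is a standard form of the $\lambda$-lemma \cite{MSS}, and the parabolic coordinate in \S\ref{sec:A} is that of Leau and Fatou, see \cite[\S10]{Mi}. What appears to be new is the use of the corrected family, the linear statement in Theorem~C, and the two strengthenings mentioned in the abstract.

\subsection{Organisation of this paper}
The results are stated in \S\ref{sec:results}. In \S\ref{sec:outline} we derive the Main Theorem from three statements, which are proved in \S\S\ref{sec:A}--\ref{sec:C}. The last section, which the Main Theorem does not depend on, rules out persistence for attracting cycles.

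\section{Statement of results}\label{sec:results}

\subsection{Marked maps and their deformations}
The setting is that of \cite{LSvS}. We write $D=\partial/\partial z$ and $\D_r=\{|\lambda|<r\}$. Let $U\subset\C$ be open. A holomorphic map $g\colon U\to\C$ is \emph{marked} with respect to $c_1\in U$ if all the points $c_k=g^{k-1}(c_1)$ are defined and the set $P=\{c_k:k\ge1\}$ has closure in $U$. A \emph{local holomorphic deformation} $(g,G)_W$ consists of a domain $W\ni c_1$ and a holomorphic map $(w,z)\mapsto G_w(z)$ on $W\times U$, with $G_{c_1}=g$ and $DG_w(z)\ne0$ everywhere. Put
\[
L(z)=\frac{\partial}{\partial w}G_w(z)\Big|_{w=c_1},\qquad
Q(z)=\frac{\partial}{\partial w}G_w^q(z)\Big|_{w=c_1}.
\]
Here, and throughout, we assume that $P$ is infinite and converges to a cycle $\cO=\{a_0,\dots,a_{q-1}\}$ of period $q$, labelled so that $g(a_j)=a_{j+1}$ with indices modulo $q$. Thus $\bP=P\cup\cO$. Let $b_k\in\cO$ be the periodic sequence which shadows $c_k$, so that
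\[
b_{k+1}=g(b_k),\qquad d_k:=c_k-b_k\to0 .
\]
Since $P$ is infinite, $d_k\neq0$ for all $k$.

Let $\kappa=Dg^q(a_0)$. The cycle is \emph{hyperbolic attracting} if $0<|\kappa|<1$. It is \emph{non-degenerate parabolic} if $\kappa$ is a primitive $p$-th root of unity, $p\ge1$, and $D^{p+1}g^{pq}(a_0)\ne0$.

\subsection{The lifting property}
A \emph{holomorphic motion} of $K\subset\C$ over a domain $\Lambda\ni0$ is a family of injections $h_\lambda\colon K\to\C$, $\lambda\in\Lambda$, such that $h_0$ is the identity and $\lambda\mapsto h_\lambda(x)$ is holomorphic for every $x\in K$.

\begin{definition}\label{def:lift}
Let $K\supset P$ be bounded, with $\overline K\subset U$ and $g(K)\subset K$. The deformation has the \emph{lifting property for $K$} if, for every holomorphic motion $h_\lambda=h^{(0)}_\lambda$ of $K$, there are $\eps,M>0$ and holomorphic motions $h^{(n)}_\lambda$, $n\ge1$, of $K$ over $\D_\eps$ such that $h^{(n)}_\lambda(c_1)\in W$ and
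\begin{equation}\label{eq:lift}
G_{h^{(n)}_\lambda(c_1)}\bigl(h^{(n+1)}_\lambda(x)\bigr)=h^{(n)}_\lambda(g(x)),\qquad |h^{(n)}_\lambda(x)|\le M
\end{equation}
for all $n\ge0$, $x\in K$ and $\lambda\in\D_\eps$. We call the $h^{(n)}_\lambda$ the \emph{lifts} of $h_\lambda$.
\end{definition}

In \cite{LSvS} this property is assumed for $P_{r_0}=P\cup\Omega_{r_0}$, where $r_0>0$ and $\Omega_{r_0}$ is the set of points whose orbit stays within distance $r_0$ of $\cO$ and converges to $\cO$. Note that $P_{r_0}\supset\bP$.

As remarked in \cite{LSvS}, the property passes to invariant subsets. Indeed, S\l odkowski's theorem \cite{Sl} says that a holomorphic motion of a subset of $\C$ over a disc extends to a holomorphic motion of $\C$ over the same disc. So a motion of $\bP$, taken over a small disc, extends to $P_{r_0}$, and the lifts of the extension restrict to lifts on $\bP$. Hence \emph{the lifting property for $P_{r_0}$ implies the lifting property for $\bP$}, and the following statement contains the Main Theorem of \cite{LSvS}.

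\subsection{The statement of the Main Theorem}

\begin{mainthm}
Let $\cO$ be hyperbolic attracting or non-degenerate parabolic, and let $(g,G)_W$ have the lifting property for $\bP$. Then exactly one of the following holds.
\begin{enumerate}
\item \emph{Transversality:} $D^2g^q(a_0)\,Q(a_0)\ne Q'(a_0)(\kappa-1)$.
\item \emph{Persistence:} there are holomorphic functions $a_j(w)$ on a neighbourhood of $c_1$, with $a_j(c_1)=a_j$, such that $G_w^q(a_j(w))=a_j(w)$ and $DG_w^q(a_0(w))=\kappa$ for all $w$ in this neighbourhood.
\end{enumerate}
\end{mainthm}

For attracting cycles more is true.

\begin{theorem}\label{thm:attr}
If $\cO$ is hyperbolic attracting and $(g,G)_W$ has the lifting property for $\bP$, then transversality holds.
\end{theorem}

\subsection{The transversality condition as a linear functional}
For $\chi$ holomorphic near $\cO$, define near $a_0$
\begin{equation}\label{eq:Qchi}
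Q_\chi(z)=\frac{\partial}{\partial t}(g+t\chi)^q(z)\Big|_{t=0}
=\sum_{j=0}^{q-1}Dg^{q-1-j}(g^{j+1}(z))\,\chi(g^j(z)),
\end{equation}
and put
\[
T(\chi)=D^2g^q(a_0)\,Q_\chi(a_0)-(\kappa-1)\,Q_\chi'(a_0).
\]
Then $T$ is linear and $Q_L=Q$. So transversality means that $T(L)\ne0$.

\begin{lemma}\label{lem:T}
Let $g_t=g+t\chi+O(t^2)$ be a holomorphic family of maps near $\cO$. Suppose that $a(t)$ is holomorphic, $a(0)=a_0$, and
\[
g_t^q(a(t))=a(t)+O(t^2),\qquad Dg_t^q(a(t))=\kappa+\nu t+O(t^2).
\]
Then $T(\chi)=(1-\kappa)\nu$.
\end{lemma}

\begin{proof}
Differentiating at $t=0$ gives $Q_\chi(a_0)=(1-\kappa)a'(0)$ and $Q'_\chi(a_0)=\nu-D^2g^q(a_0)a'(0)$. Substitute these in the definition of $T$.
\end{proof}

Taking $g_t=G_{c_1+t}$, we see that persistence implies $T(L)=0$, so the two alternatives exclude each other. We also see that, for $\kappa\ne1$, transversality says that the multiplier has non-zero derivative at $w=c_1$. For $\kappa=1$ it says that $Q(a_0)\neq0$.

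\section{Outline of the proof of the Main Theorem}\label{sec:outline}

The proof has three steps. The first does not use the lifting property.

\begin{ThmA}
Let $\cO$ be hyperbolic attracting or non-degenerate parabolic. There are a polynomial $\psi$ with $T(\psi)\ne0$, a holomorphic function $s$ on a disc $\D_\eps$ with $s(0)=0$, and a holomorphic motion $h_\lambda$ of $\bP$ over $\D_\eps$, such that the maps
\[
F_\lambda=G_{c_1+\lambda}-s(\lambda)\psi
\]
satisfy
\[
h_\lambda(c_1)=c_1+\lambda,\qquad F_\lambda\circ h_\lambda=h_\lambda\circ g\ \text{ on }\bP,\qquad DF_\lambda^q(h_\lambda(a_0))=\kappa .
\]
\end{ThmA}

Call a sequence of functions $u_n\colon\bP\to\C$, $n\ge0$, \emph{regular} if it is uniformly bounded and equicontinuous. Given a polynomial $\varphi$, consider the recursion
\begin{equation}\label{eq:rec}
u_n(g(x))=Dg(x)\,u_{n+1}(x)+u_n(c_1)L(x)+\varphi(x),\qquad x\in\bP,\ n\ge0 .
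\end{equation}

\begin{ThmB}
Assume the lifting property for $\bP$. Let $m\ge1$, let $\varphi$ be a polynomial, and let $h_\lambda$ be a holomorphic motion of $\bP$ such that, for each $x\in\bP$,
\begin{equation}\label{eq:defect}
G_{h_\lambda(c_1)}(h_\lambda(x))=h_\lambda(g(x))+\lambda^m\varphi(x)+O(\lambda^{m+1}).
\end{equation}
Then \eqref{eq:rec} has a regular solution with $u_0=0$.
\end{ThmB}

\begin{ThmC}
Let $(u_n)$ be a regular solution of \eqref{eq:rec} for which the limit
\[
\gamma=\lim_{k\to\infty}\frac1k\cdot\frac{u_0(c_k)-u_0(b_k)}{c_k-b_k}
\]
exists in $\C$. Then $\tau\,T(L)+T(\varphi)=q\kappa(1-\kappa)\gamma$ for some $\tau\in\C$.
\end{ThmC}

Only the case $u_0=0$, $\gamma=0$ is needed for the Main Theorem. The general case has the same proof and is used in \S\ref{sec:attr}.

\begin{proof}[Proof of the Main Theorem]
Take $\psi$, $s$ and $h_\lambda$ from Theorem~A. If $s\equiv0$, then $F_\lambda=G_{c_1+\lambda}$ and persistence holds with $a_j(c_1+\lambda)=h_\lambda(a_j)$.

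Otherwise $s(\lambda)=\sigma\lambda^m+O(\lambda^{m+1})$ with $\sigma\ne0$ and $m\ge1$. Since
\[
G_{h_\lambda(c_1)}(h_\lambda(x))=h_\lambda(g(x))+s(\lambda)\psi(h_\lambda(x)),
\]
condition \eqref{eq:defect} holds with $\varphi=\sigma\psi$. Theorems~B and~C give
\[
\tau\,T(L)=-\sigma T(\psi)\ne0 .
\]
Hence $T(L)\neq0$.
\end{proof}

The mechanism is easiest to see when $q=1$ and $\kappa=1$. If transversality fails, then $L(a_0)=0$, and \eqref{eq:rec} at the fixed point reads $u_{n+1}(a_0)=u_n(a_0)-\sigma\psi(a_0)$. As $\psi(a_0)\neq0$, the sequence drifts to infinity, which the lifting property forbids.

\section{Correcting the family}\label{sec:A}

In this section we prove Theorem~A.

\medskip\noindent
{\bf Step 1: the cycle.}
Consider polynomials $\psi$ such that $\psi$ and $\psi'$ vanish at $a_0,\dots,a_{q-2}$ (no condition if $q=1$). By \eqref{eq:Qchi},
\[
Q_\psi(a_0)=\psi(a_{q-1}),\qquad Q_\psi'(a_0)=\psi'(a_{q-1})\,Dg^{q-1}(a_0),
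\]
and these two numbers can be prescribed freely by interpolation. By assumption $\kappa-1$ and $D^2g^q(a_0)$ are not both zero. So we can fix $\psi$ with $T(\psi)\ne0$.

Now consider the equations
\[
(G_{c_1+\lambda}-s\psi)^q(z)-z=0,\qquad D(G_{c_1+\lambda}-s\psi)^q(z)-\kappa=0 .
\]
They hold at $(\lambda,z,s)=(0,a_0,0)$, where their Jacobian with respect to $(z,s)$ is
\[
\det\begin{pmatrix}\kappa-1&-Q_\psi(a_0)\\ D^2g^q(a_0)&-Q_\psi'(a_0)\end{pmatrix}=T(\psi)\ne0 .
\]
The Implicit Function Theorem gives holomorphic solutions $z=\alpha(\lambda)$ and $s=s(\lambda)$. For small $\lambda$ the point $\alpha(\lambda)$ has period $q$ and multiplier $\kappa$ under $F_\lambda=G_{c_1+\lambda}-s(\lambda)\psi$.

\medskip\noindent
{\bf Step 2: the marked orbit.}
We claim that, for all $\lambda$ in some disc $\D_\eps$, the $F_\lambda$-orbit of $c_1+\lambda$ is defined and infinite. Put $p=1$ in the attracting case, and let
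\[
f_\lambda(z)=F_\lambda^{pq}(\alpha(\lambda)+z)-\alpha(\lambda),
\]
which is defined and holomorphic for $(\lambda,z)$ near $(0,0)$.

In the attracting case $f_\lambda(z)=\kappa z+O(z^2)$. In the parabolic case
\[
f_\lambda(z)=z+A(\lambda)z^{p+1}+O(z^{p+2}),
\]
with $A$ holomorphic and $A(0)\ne0$. To see that no terms of degree $2,\dots,p$ occur, note that $f_\lambda$ commutes with the germ $F_\lambda^q(\alpha(\lambda)+z)-\alpha(\lambda)=\kappa z+\cdots$. If the lowest non-linear term of $f_\lambda$ has degree $i$, comparing coefficients of $z^i$ gives $\kappa^i=\kappa$, so $i\ge p+1$.

For $z\ne0$ put
\[
E_\lambda(z)=\frac{\log|z|}{\log|\kappa|}\quad\text{(attracting case)},\qquad
E_\lambda(z)=\operatorname{Re}\frac{-1}{pA(\lambda)z^p}\quad\text{(parabolic case)}.
\]
In both cases, uniformly for small $\lambda$, we have
\begin{equation}\label{eq:E}
E_\lambda(f_\lambda(z))=E_\lambda(z)+1+O(|z|)\qquad\text{as }z\to0,
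\end{equation}
and $z$ is small whenever $E_\lambda(z)$ is large. So there is $R$ such that, for all small $\lambda$, the map $f_\lambda$ is defined on $V_\lambda=\{z\ne0:E_\lambda(z)>R\}$, sends $V_\lambda$ into itself, and increases $E_\lambda$ there by at least $1/2$. In particular every $f_\lambda$-orbit in $V_\lambda$ is infinite.

Take a large $k$ with $b_k=a_0$. The points $d_k,d_{k+pq},d_{k+2pq},\dots$ form an $f_0$-orbit of non-zero points tending to $0$. By \eqref{eq:E}, $E_0$ tends to $+\infty$ along it, so we may assume that $d_k\in V_0$. By continuity, for all small $\lambda$ the point $F_\lambda^{k-1}(c_1+\lambda)-\alpha(\lambda)$ is defined and lies in $V_\lambda$. This proves the claim.

\medskip\noindent
{\bf Step 3: the motion.}
For $k\geq1$ and $0\le j<q$ define
\[
h_\lambda(c_k)=F_\lambda^{k-1}(c_1+\lambda),\qquad h_\lambda(a_j)=F_\lambda^j(\alpha(\lambda)).
\]
These are holomorphic functions of $\lambda\in\D_\eps$, and $h_0$ is the identity. An infinite orbit has no repetitions and contains no periodic point, so $h_\lambda$ is injective on $\bP$. The three identities in Theorem~A hold by construction. \qed

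\section{Taylor coefficients of the lifts}\label{sec:B}

In this section we prove Theorem~B.

\begin{lemma}\label{lem:regular}
Let $h^{(n)}_\lambda$, $n\ge0$, be holomorphic motions of $\bP$ over $\D_\eps$, all bounded by $M$. Fix $m\ge1$ and let $v_n(x)$ be the coefficient of $\lambda^m$ in $h^{(n)}_\lambda(x)$. Then $(v_n)$ is regular.
\end{lemma}

\begin{proof}
Cauchy's inequality gives $|v_n|\le M\eps^{-m}$. For $x\ne y$ the function
\[
\lambda\mapsto\log\frac{2M}{|h^{(n)}_\lambda(x)-h^{(n)}_\lambda(y)|}
\]
is harmonic and non-negative on $\D_\eps$. By Harnack's inequality, for $|\lambda|\le\eps/2$ it is at least one third of its value at $0$. That is,
\[
|h^{(n)}_\lambda(x)-h^{(n)}_\lambda(y)|\le(2M)^{2/3}|x-y|^{1/3}\qquad\text{for }|\lambda|\le\eps/2 .
\]
By Cauchy's inequality again, $|v_n(x)-v_n(y)|\le(2/\eps)^m(2M)^{2/3}|x-y|^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
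Let $h^{(n)}_\lambda$ be the lifts of $h_\lambda$. Put $e_n(x)=h^{(n)}_\lambda(x)-h_\lambda(x)$, and let $u_n(x)$ be the coefficient of $\lambda^m$ in $e_n(x)$. Then $u_0=0$, and $u_n=v_n-v_0$ is regular by Lemma~\ref{lem:regular}.

Fix $n$ and $x$, subtract \eqref{eq:defect} from the equation in \eqref{eq:lift}, and expand $G$ near $(c_1,x)$. This gives
\[
\bigl(L(x)+O(\lambda)\bigr)e_n(c_1)+\bigl(Dg(x)+O(\lambda)\bigr)e_{n+1}(x)
=e_n(g(x))-\lambda^m\varphi(x)+O(\lambda^{m+1}).
\]
Since $e_0=0$ and $Dg(x)\ne0$, induction on $n$ shows that $e_n(x)=O(\lambda^m)$ for every $n$ and $x$. Comparing the coefficients of $\lambda^m$ now gives \eqref{eq:rec}.
\end{proof}

\section{Averaging the recursion}\label{sec:C}

In this section we prove Theorem~C. Write $\chi_n=u_n(c_1)L+\varphi$, so that \eqref{eq:rec} becomes
\begin{equation}\label{eq:rec2}
u_n(g(x))=Dg(x)\,u_{n+1}(x)+\chi_n(x).
\end{equation}

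\medskip\noindent
{\bf Step 1: on the cycle.}
Choose a sequence $N_i\to\infty$ along which $\frac1N\sum_{n=0}^{N-1}u_n(x)$ converges, say to $u(x)$, at each of the finitely many points $x\in\cO\cup\{c_1\}$. By boundedness, the averages of $u_{n+1}(x)$ have the same limit. Put $\tau=u(c_1)$ and $\chi=\tau L+\varphi$. Averaging \eqref{eq:rec2} gives
\begin{equation}\label{eq:cycle}
u(a_{j+1})=Dg(a_j)u(a_j)+\chi(a_j),\qquad 0\le j<q .
\end{equation}

\medskip\noindent
{\bf Step 2: along the marked orbit.}
We show that
\begin{equation}\label{eq:mult}
\beta:=\sum_{a\in\cO}\frac{D^2g(a)u(a)+\chi'(a)}{Dg(a)}=q\gamma .
\end{equation}
Introduce
\[
y_n(k)=\frac{u_n(c_k)-u_n(b_k)}{d_k},\qquad
\beta_n(a)=\frac{D^2g(a)u_{n+1}(a)+\chi_n'(a)}{Dg(a)} .
\]
Subtracting \eqref{eq:rec2} at $b_k$ from \eqref{eq:rec2} at $c_k$, we get
\[
d_{k+1}\,y_n(k+1)=Dg(c_k)\,d_k\,y_{n+1}(k)+\bigl(Dg(c_k)-Dg(b_k)\bigr)u_{n+1}(b_k)+\chi_n(c_k)-\chi_n(b_k).
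\]
Divide by $d_{k+1}=Dg(b_k)\,d_k\,(1+O(d_k))$. As $k\to\infty$ we obtain
\[
y_n(k+1)=\bigl(1+O(d_k)\bigr)y_{n+1}(k)+\beta_n(b_k)+O(d_k),
\]
with constants independent of $n$, because the $u_n$ are uniformly bounded. By equicontinuity, $d_k\,y_{n+1}(k)=u_{n+1}(c_k)-u_{n+1}(b_k)$ tends to $0$ uniformly in $n$. Hence
\[
y_n(k+1)-y_{n+1}(k)-\beta_n(b_k)\to0\qquad\text{as }k\to\infty,\text{ uniformly in }n .
\]

Put $Y_n(k)=y_n(k)+\dots+y_n(k+q-1)$ and $B_n=\sum_{a\in\cO}\beta_n(a)$. Given $\eta>0$, we can then fix $k$ such that
\[
|Y_n(l+1)-Y_{n+1}(l)-B_n|\le\eta\qquad\text{for all }l\ge k\text{ and }n\ge0 .
\]
Take $l=k+N-1-n$ and sum over $n=0,\dots,N-1$. The sum telescopes, and we find
\[
\Bigl|\frac{Y_0(k+N)}{N}-\frac{Y_N(k)}{N}-\frac1N\sum_{n=0}^{N-1}B_n\Bigr|\le\eta .
\]
Let $N=N_i\to\infty$. The first term tends to $q\gamma$, by the definition of $\gamma$. The second tends to $0$, since $k$ is fixed and the $u_N$ are uniformly bounded. The third tends to $\beta$. Thus $|q\gamma-\beta|\le\eta$ for every $\eta>0$, which is \eqref{eq:mult}.

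\medskip\noindent
{\bf Step 3: conclusion.}
Let $g_t=g+t\chi$ and $z_j(t)=a_j+tu(a_j)$. Equations \eqref{eq:cycle} and \eqref{eq:mult} say that
\[
g_t(z_j(t))=z_{j+1}(t)+O(t^2),\qquad
\prod_{j=0}^{q-1}Dg_t(z_j(t))=\kappa(1+q\gamma t)+O(t^2).
\]
By the chain rule, Lemma~\ref{lem:T} applies with $a(t)=z_0(t)$ and $\nu=q\kappa\gamma$. Therefore
\[
\tau\,T(L)+T(\varphi)=T(\chi)=q\kappa(1-\kappa)\gamma .
\]
This proves Theorem~C and completes the proof of the Main Theorem. \qed

\section{Application to attracting cycles}\label{sec:attr}

To prove Theorem~\ref{thm:attr} we lift a motion which changes the rate at which $P$ converges to $\cO$. This imitates the surgery that changes the multiplier in \cite{DH}.

\begin{proof}[Proof of Theorem~\ref{thm:attr}]
Define
\[
h_\lambda(a)=a\quad(a\in\cO),\qquad h_\lambda(c_k)=b_k+e^{k\lambda}d_k\quad(k\ge1).
\]
Since $d_{k+q}/d_k\to\kappa$ and $|\kappa|<1$, there are $\theta<1$, $\eps>0$ and $k_0$ such that
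\[
0<|e^{(k+q)\lambda}d_{k+q}|\le\theta\,|e^{k\lambda}d_k|\qquad\text{for }k\ge k_0,\ \lambda\in\D_\eps .
\]
So $e^{k\lambda}d_k\to0$ uniformly on $\D_\eps$, with strictly decreasing modulus along each residue class modulo $q$ from $k_0$ on. It follows that, for some $k_1$ and all $\lambda\in\D_\eps$, the map $h_\lambda$ is injective on $\cO\cup\{c_k:k\ge k_1\}$. It also follows that $h_\lambda$ tends to the identity uniformly on $\bP$ as $\lambda\to0$. The finitely many points $c_k$ with $k<k_1$ are isolated in $\bP$, so $h_\lambda$ is a holomorphic motion of $\bP$ over a smaller disc.

Let $u_n(x)$ be the coefficient of $\lambda$ in the lift $h^{(n)}_\lambda(x)$. The sequence $(u_n)$ is regular by Lemma~\ref{lem:regular}. Differentiating \eqref{eq:lift} at $\lambda=0$ shows that it solves \eqref{eq:rec} with $\varphi=0$. Moreover $u_0(c_k)-u_0(b_k)=kd_k$, so $\gamma=1$. Theorem~C gives $\tau\,T(L)=q\kappa(1-\kappa)\ne0$, and hence $T(L)\neq0$.
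\end{proof}

\begin{thebibliography}{99}

\bibitem{Ca} H.~Cartan, \emph{Les fonctions de deux variables complexes et le probl\`eme de la repr\'esentation analytique}, J. Math. Pures Appl. (9) \textbf{10} (1931), 1--114.

\bibitem{CJK} T.~Chen, Y.~Jiang and L.~Keen, \emph{Transversality at virtual centers}, arXiv:2610.28433 (2026).

\bibitem{DH} A.~Douady and J.~H.~Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes I, II}, Publications Math\'ematiques d'Orsay, 1984--1985.

\bibitem{Ep} A.~Epstein, \emph{Transversality in holomorphic dynamics}, manuscript.

\bibitem{Le} G.~Levin, \emph{Multipliers of periodic orbits in spaces of rational maps}, Ergodic Theory Dynam. Systems \textbf{31} (2011), 197--243; arXiv:0809.0379.

\bibitem{LSvS1} G.~Levin, W.~Shen and S.~van Strien, \emph{Monotonicity of entropy and positively oriented transversality for families of interval maps}, arXiv:1611.10056 (2016).

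\bibitem{LSvS2} G.~Levin, W.~Shen and S.~van Strien, \emph{Positive transversality via transfer operators and holomorphic motions with applications to monotonicity for interval maps}, Nonlinearity \textbf{33} (2020); arXiv:1902.06732.

\bibitem{LSvS} G.~Levin, W.~Shen and S.~van Strien, \emph{Transversality in the setting of hyperbolic and parabolic maps}, J. Anal. Math. \textbf{141} (2020), 247--284; arXiv:1901.09941.

\bibitem{MSS} R.~Ma\~n\'e, P.~Sad and D.~Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 193--217.

\bibitem{Mi} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Annals of Mathematics Studies 160, Princeton University Press, 2006.

\bibitem{MT} J.~Milnor and W.~Thurston, \emph{On iterated maps of the interval}, Lecture Notes in Math. 1342, Springer, 1988, 465--563.

\bibitem{Sl} Z.~S\l odkowski, \emph{Holomorphic motions and polynomial hulls}, Proc. Amer. Math. Soc. \textbf{111} (1991), 347--355.

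\bibitem{Ts} M.~Tsujii, \emph{A simple proof for monotonicity of entropy in the quadratic family}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 925--933.

\end{thebibliography}

\end{document}
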